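\documentclass[10pt,twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bX}{{\boldsymbol{X}}}
\newcommand{\bY}{{\boldsymbol{Y}}}
\newcommand{\bZ}{{\boldsymbol{Z}}}
\newcommand{\bS}{{\boldsymbol{S}}}
\newcommand{\bT}{{\boldsymbol{T}}}
\newcommand{\bU}{{\boldsymbol{U}}}
\newcommand{\bN}{{\boldsymbol{N}}}
\newcommand{\bq}{{\boldsymbol{q}}}
\newcommand{\bzero}{{\boldsymbol{0}}}
\newcommand{\nX}{{n_{\bX}}}
\newcommand{\nY}{{n_{\bY}}}
\newcommand{\cA}{\mathcal{A}}

\title{A Short Proof of Payoff Dominance in Quadratic\\
Privacy-Signaling Games with Gaussian Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a sender who wants a receiver to estimate one Gaussian vector well and a correlated one poorly, while the receiver wants to estimate both. Kaz{\i}kl{\i}, Gezici and Y\"uksel proved that this game has an explicit linear Nash equilibrium which is payoff dominant among all policies. We give a short proof that needs no description of the other equilibria. Whenever the receiver responds optimally, the sender's cost is a constant plus a squared distance from the receiver's estimate to the linear one. Any change that helps the receiver therefore hurts the sender, which is payoff dominance. The same identity solves the Stackelberg game and the MMSE Gaussian information bottleneck problem. A single change of sign gives the stronger fact that the linear equilibrium is also the best Nash equilibrium for the receiver.
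\end{abstract}

\section{Introduction and System Model}\label{sec:intro}

Data released for one purpose can be used for another. A meter reading that helps to forecast demand, for example, also indicates when a house is empty. The privacy-signaling game of Kaz{\i}kl{\i}, Gezici and Y\"uksel \cite{KGY} models this conflict with Gaussian sources and mean squared errors. The purpose of this manuscript is to simplify the proof of their main theorem.

Let $\bX\in\mathbb{R}^{\nX}$ be the private source and $\bY\in\mathbb{R}^{\nY}$ the nonprivate one, and put $n=\nX+\nY$. We assume that
\begin{align*}
\bS\triangleq\begin{bmatrix}\bX\\ \bY\end{bmatrix}\sim\mathcal{N}(\bzero,\Sigma),
\qquad
\Sigma=\begin{bmatrix}\Sigma_{\bX}&\Sigma_{\bX\bY}\\ \Sigma_{\bY\bX}&\Sigma_{\bY}\end{bmatrix}\succ0,
\end{align*}
with $\Sigma_{\bX\bY}\neq0$. The sender transmits $\bZ=\gamma^e(\bS)$. The receiver forms the estimate $\hat{\bS}=\gamma^d(\bZ)$, whose two blocks are $\hat{\bX}$ and $\hat{\bY}$. The policies are arbitrary measurable maps.\footnote{Messages lie in a Euclidean space large enough to hold the linear messages below. The linear encoders set any spare coordinates to zero, and the linear decoders ignore them. All proofs apply unchanged if the encoder may also use a random seed independent of $\bS$.} For a given $\delta>0$, the sender and the receiver minimize, respectively,
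\begin{align}
J^e&=\E\big[\lVert\bY-\hat{\bY}\rVert^2-\delta\lVert\bX-\hat{\bX}\rVert^2\big],\label{eq:Je}\\
J^d&=\E\big[\lVert\bS-\hat{\bS}\rVert^2\big].\label{eq:Jd}
\end{align}

A pair $(\gamma^e,\gamma^d)$ is a \emph{Nash equilibrium} if each policy is a best response to the other. In a \emph{Stackelberg equilibrium} the sender commits first: the pair minimizes $J^e$ among all pairs in which $\gamma^d$ is a best response to $\gamma^e$. An equilibrium is \emph{noninformative} if $\bZ$ is independent of $\bS$, and \emph{informative} otherwise.

We use the textbook fact that conditional expectation is an orthogonal projection in $L^2$. Thus $\gamma^d$ is a best response if and only if $\hat{\bS}=\E[\bS|\bZ]$. Moreover, if $\E[T^2]=1$ and $\hat T=\E[T|\bZ]$, then
\begin{align}\label{eq:proj}
\E[T\hat T]=\E[\hat T^2],\qquad \E[(T-\hat T)^2]=1-\E[\hat T^2].
\end{align}
Equalities between random variables are meant almost surely.

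\subsection{Literature Review}

Signaling without commitment goes back to Crawford and Sobel \cite{CS}, and the version with commitment is the Bayesian persuasion problem of Kamenica and Gentzkow \cite{KG}. Farokhi \emph{et al.} \cite{Farokhi} study the cost \eqref{eq:Je} under commitment.

The Stackelberg problem is well understood. Tamura \cite{Tamura} bounds the sender's payoff by a semidefinite program in the covariance of the estimate, and attains the bound with a linear policy when the source is Gaussian. The change of variables used below is his. Massicot and Langbort \cite[Sec.~III-C]{ML} describe all solutions of this program, and Munif \emph{et al.} \cite{Munif} have recently applied it to a related game. Uniqueness of the optimal estimate is proved by Malamud and Schrimpf \cite[Prop.~6]{MS} for elliptical sources, and by Kramkov and S\^irbu \cite{KS} for Gaussian sources through martingale transport. Identity \eqref{eq:key} below is Tamura's bound with its remainder written out, and it is an elementary instance of the duality certificates used in persuasion \cite{DK}. We claim neither the bound nor the uniqueness as new.

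The Nash problem was solved in \cite{KGYisit} for scalar sources and in \cite[Theorem~1]{KGY} for vector sources. We know of no other proof of the vector result. The argument in \cite{KGY} passes to an equivalent game in Tamura's coordinates and finds the receiver's best response there (Lemma~1 of that paper). Its main step is a restriction on every Nash equilibrium, obtained by letting the sender replace a coordinate with independent noise (Lemma~2). What remains is treated as a game of common interest. The noise argument is then repeated for the Stackelberg game (Lemma~3). Deviations that preserve the law of the message, as this one does, are studied in general by Lin and Liu \cite{LL}.

\subsection{Contributions of the Manuscript}

The three theorems below are due to \cite{KGY}. Our contribution is to their proofs.
\begin{itemize}
\item We show that the main step in \cite{KGY} is unnecessary for the theorem stated there. Payoff dominance follows from the uniqueness of the sender's optimum, and that follows from \eqref{eq:proj} in one line. This argument never examines a deviation from a competing equilibrium and never computes the receiver's cost.
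\item The proof in \cite{KGY} also asserts something stronger than the stated theorem, namely that the linear equilibrium is best for each player separately. We obtain this from one deterministic reflection of the source, without auxiliary noise.
\item The Stackelberg and information bottleneck solutions are read off from the identity that gives payoff dominance. No semidefinite program, duality theorem or result of the works above is invoked.
\end{itemize}
We do not treat the extensions in \cite{KGY} to noisy and discrete channels.

\subsection{Organization of the Manuscript}

Section~\ref{sec:Nash} contains the main theorem and its entire proof. Sections~\ref{sec:Stackelberg} and~\ref{sec:IB} deal with commitment and with the information bottleneck, and Section~\ref{sec:conc} concludes.

\section{Nash Equilibria}\label{sec:Nash}

The game has many Nash equilibria. They are compared in \cite{KGY} by the following criterion.

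\begin{definition}
A Nash equilibrium is \emph{payoff dominant} if no Nash equilibrium lowers the cost of one player without raising the cost of the other.
\end{definition}

Let $D=\mathrm{diag}(-\delta I_{\nX},I_{\nY})$ and take a spectral decomposition
\begin{align}\label{eq:W}
W\triangleq\Sigma^{1/2}D\Sigma^{1/2}=Q\,\mathrm{diag}(\lambda_1,\dots,\lambda_n)\,Q^\top,
\end{align}
where $Q$ has orthonormal columns $\bq_1,\dots,\bq_n$. Since $W$ is congruent to $D$, Sylvester's law of inertia lets us order them so that $\lambda_i>0$ for $i\le\nY$ and $\lambda_i<0$ for $i>\nY$.

Parts (i)--(iii) of the next theorem are \cite[Theorem~1]{KGY}. Part (iv) is the stronger assertion made in its proof.

\begin{theorem}\label{thm:Nash}
Given real numbers $\alpha_1,\dots,\alpha_{\nY}$, let $\cA=\{i:\alpha_i\neq0\}$ and consider the encoder and decoder
\begin{align}
z_i&=\alpha_i\,\bq_i^\top\Sigma^{-1/2}\boldsymbol{s},\qquad i=1,\dots,\nY,\label{eq:enc}\\
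\gamma^d(\boldsymbol{z})&=\Sigma^{1/2}\sum_{i\in\cA}\frac{z_i}{\alpha_i}\,\bq_i.\label{eq:dec}
\end{align}
\begin{enumerate}
\item[(i)] These policies form a Nash equilibrium, which is informative if $\cA\neq\emptyset$. The estimate, and hence each cost, depends on the $\alpha_i$ only through $\cA$.
\item[(ii)] If every $\alpha_i$ is nonzero, this equilibrium is payoff dominant.
\item[(iii)] Any message independent of $\bS$, together with the decoder $\gamma^d\equiv\bzero$, gives a noninformative Nash equilibrium.
\item[(iv)] The equilibrium in (ii) minimizes both $J^e$ and $J^d$ over all Nash equilibria.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Put $\bT=Q^\top\Sigma^{-1/2}\bS$ and $\hat{\bT}=Q^\top\Sigma^{-1/2}\hat{\bS}$. The $T_i$ are independent standard normal variables, and the decoder is a best response if and only if $\hat{\bT}=\E[\bT|\bZ]$. By \eqref{eq:W}, for any policies,
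\begin{align}\label{eq:diag}
J^e=\E\Big[\sum_{i}\lambda_i(T_i-\hat T_i)^2\Big].
\end{align}

\emph{(i) and (iii).} Under \eqref{eq:enc} and \eqref{eq:dec}, the message is equivalent to $(T_i)_{i\in\cA}$, and $\hat T_i$ equals $T_i$ for $i\in\cA$ and $0$ otherwise. This estimate depends only on $\cA$, and by independence it is $\E[\bT|\bZ]$. The sender cannot improve either. No message affects the terms of \eqref{eq:diag} with $i\notin\cA$, while the terms with $i\in\cA$ are always nonnegative and are already zero. The same argument with $\cA=\emptyset$ proves (iii).

\emph{(ii).} Let $T_i^*=0$ if $\lambda_i<0$ and $T_i^*=T_i$ otherwise, so that the equilibrium in (ii) has $\hat{\bT}=\bT^*$. Take any encoder and a best response to it. Applying \eqref{eq:proj} to the terms of \eqref{eq:diag} with $\lambda_i<0$ gives
\begin{align}\label{eq:key}
\boxed{\;J^e=\sum_{i:\lambda_i<0}\lambda_i+\sum_i|\lambda_i|\,\E\big[(\hat T_i-T_i^*)^2\big].\;}
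\end{align}
No $\lambda_i$ is zero. Hence a competing equilibrium either has $\hat{\bT}=\bT^*$, in which case both costs are unchanged, or is strictly worse for the sender. This proves (ii).

\emph{(iv).} The claim for $J^e$ is contained in \eqref{eq:key}. For $J^d$, fix a Nash equilibrium. Let $R$ be the linear map of the source that reverses the signs of the $T_i$ with $i>\nY$ and keeps the others, and let the sender deviate to $\bZ'=\gamma^e(R\bS)$. Since $R\bS$ has the law of $\bS$ and $R^2=I$, the pair $(\bS,\bZ')$ has the law of $(R\bS,\bZ)$. The new cost is therefore \eqref{eq:diag} with $-T_i$ in place of $T_i$ for $i>\nY$. By \eqref{eq:proj}, the cost changes by
\begin{align*}
4\sum_{i>\nY}\lambda_i\,\E[T_i\hat T_i]=4\sum_{i>\nY}\lambda_i\,\E[\hat T_i^2].
\end{align*}
This cannot be negative at an equilibrium, so $\hat T_i=0$ for $i>\nY$. In other words, $\hat{\bS}=\E[\bS^*|\bZ]$, where $\bS^*\triangleq\Sigma^{1/2}Q\bT^*$. A projection does not increase the norm, so
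\begin{align*}
J^d=\E\lVert\bS\rVert^2-\E\lVert\hat{\bS}\rVert^2\ge\E\lVert\bS\rVert^2-\E\lVert\bS^*\rVert^2.
\end{align*}
The equilibrium in (ii) has $\hat{\bS}=\bS^*$ and attains equality.
\end{IEEEproof}

\begin{remark}
The proof of (ii) does not use the sender's incentives in the competing equilibrium. Any proof of (iv) must use them, since the receiver would prefer full disclosure. The intermediate conclusion that $\hat T_i=0$ for $i>\nY$ is \cite[Lemma~2]{KGY}, and the idea of feeding the encoder an altered source with the same law comes from its proof. The reflection takes the place of the noise used there and handles all these coordinates at once.
\end{remark}

\section{Stackelberg Equilibria}\label{sec:Stackelberg}

Identity \eqref{eq:key} holds for every encoder, so it also settles the game with commitment. The following result contains \cite[Theorem~2]{KGY}; see \cite{Tamura,MS,KS} for the optimality and uniqueness of $\bS^*$.

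\begin{theorem}\label{thm:Stackelberg}
\begin{enumerate}
\item[(i)] An encoder and a best response to it form a Stackelberg equilibrium if and only if $\hat{\bS}=\bS^*$. This holds at every payoff dominant Nash equilibrium, including those of Theorem~\ref{thm:Nash}(ii).
\item[(ii)] Every Stackelberg equilibrium is informative, and its encoder uses both $\bX$ and $\bY$.
\item[(iii)] If $\emptyset\neq\cA\neq\{1,\dots,\nY\}$, then \eqref{eq:enc} and \eqref{eq:dec} form an informative Nash equilibrium that is not a Stackelberg equilibrium.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
The last sum in \eqref{eq:key} vanishes exactly when $\hat{\bS}=\bS^*$. Under \eqref{eq:enc} and \eqref{eq:dec}, this happens exactly when $\cA=\{1,\dots,\nY\}$. This proves (iii) and the first claim of (i). By Theorem~\ref{thm:Nash}(iv), a payoff dominant Nash equilibrium has the same costs as the one in Theorem~\ref{thm:Nash}(ii), which gives the second claim. Finally, if $\hat{\bS}=\bS^*$, then $\bZ$ determines $\bU\triangleq(T_1,\dots,T_{\nY})^\top$. So $\bZ$ is not independent of $\bS$, and by Lemma~\ref{lem:both} in the Appendix it cannot be computed from one source alone.
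\end{IEEEproof}

\section{The MMSE Gaussian Information Bottleneck Problem}\label{sec:IB}

The mean squared error version of the information bottleneck introduced in \cite{KGY} is the Stackelberg game in which the encoder sees only $\bX$. Let
\begin{align*}
G=\Sigma_{\bY\bX}\Sigma_{\bX}^{-1},\qquad
H=\Sigma_{\bX\bY}\Sigma_{\bY\bX}-\delta\Sigma_{\bX}^2.
\end{align*}
In this section, $\lambda_1\ge\dots\ge\lambda_{\nX}$ and $\bq_1,\dots,\bq_{\nX}$ are the eigenvalues and orthonormal eigenvectors of $\Sigma_{\bX}^{-1/2}H\Sigma_{\bX}^{-1/2}$, and $k$ is the number of nonnegative eigenvalues.

\begin{theorem}[{cf.\ \cite[Theorem~3]{KGY}}]\label{thm:IB}
\begin{enumerate}
\item[(i)] For any nonzero $\alpha_1,\dots,\alpha_k$, the problem is solved by the encoder $z_i=\alpha_i\bq_i^\top\Sigma_{\bX}^{-1/2}\boldsymbol{x}$, $i\le k$, with the estimates
\begin{align*}
\hat{\bX}=\Sigma_{\bX}^{1/2}\sum_{i\le k}\frac{Z_i}{\alpha_i}\,\bq_i,\qquad \hat{\bY}=G\hat{\bX}.
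\end{align*}
\item[(ii)] If $H\succ0$, every solution reveals $\bX$ completely.
\item[(iii)] If $H\prec0$, a constant message is optimal, and every solution has $\hat{\bS}=\bzero$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
The Gaussian vector $\bN=\bY-G\bX$ is centered and uncorrelated with $\bX$, so it is independent of $(\bX,\bZ)$. A best response thus has $\hat{\bY}=G\hat{\bX}$, and
\begin{align*}
J^e=\E\lVert\bN\rVert^2+\E\big[(\bX-\hat{\bX})^\top(G^\top G-\delta I)(\bX-\hat{\bX})\big].
\end{align*}
Since $G^\top G-\delta I=\Sigma_{\bX}^{-1}H\Sigma_{\bX}^{-1}$, the second term is \eqref{eq:diag} for the independent standard normal variables $T_i=\bq_i^\top\Sigma_{\bX}^{-1/2}\bX$. It therefore equals the right side of \eqref{eq:key}. The policies in (i) give $\hat{\bT}=\E[\bT|\bZ]=\bT^*$, so they are optimal, and every solution has $\hat T_i=T_i^*$ whenever $\lambda_i\neq0$. If $H\succ0$, all $\lambda_i$ are positive and $\bT^*=\bT$. If $H\prec0$, all are negative and $\bT^*=\bzero$.
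\end{IEEEproof}

\begin{remark}
In case (iii), the statement in \cite{KGY} that nothing is revealed holds for every solution only at the level of the estimates. The message $\lVert\bX\rVert$ is not independent of the source, but by symmetry it gives $\hat{\bS}=\bzero$ and is optimal.
\end{remark}

\section{Conclusion}\label{sec:conc}

Against a best-responding receiver, the sender's excess cost in the privacy-signaling game is a squared distance from one linear estimate. Payoff dominance, optimality under commitment and the MMSE information bottleneck solution all follow from this identity. The sender's incentives at other equilibria are needed only to show that none of them is better for the receiver, and one reflection suffices for that.

\appendices
\section{Supporting Results}

The following lemma is needed only for the last clause of Theorem~\ref{thm:Stackelberg}(ii). The notation is that of Sections~\ref{sec:Nash} and~\ref{sec:Stackelberg}.

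\begin{lemma}\label{lem:both}
The vector $\bU$ cannot be computed from $\bX$ alone or from $\bY$ alone, even with an independent random seed.
\end{lemma}

\begin{IEEEproof}
Write $\bU=C\bS=A\bX+B\bY$, where $C=[A\;\,B]$ consists of the first $\nY$ rows of $Q^\top\Sigma^{-1/2}$ and has rank $\nY$. Each source has a nonsingular conditional covariance given the other, so it is enough to show that $A\neq0$ and $B\neq0$. By \eqref{eq:W}, $C\Sigma D=\Lambda_+C$ with $\Lambda_+=\mathrm{diag}(\lambda_1,\dots,\lambda_{\nY})$. The first block of this equation reads
\begin{align*}
-\delta(A\Sigma_{\bX}+B\Sigma_{\bY\bX})=\Lambda_+A.
\end{align*}
If $A=0$, then $B$ is invertible and $\Sigma_{\bY\bX}=0$, contrary to assumption. If $B=0$, the first row of $A$ is a left eigenvector of $-\delta\Sigma_{\bX}\prec0$ with eigenvalue $\lambda_1>0$, which is impossible.
\end{IEEEproof}

\end{document}
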